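\documentclass[12pt]{article}

\title{A new approximation to Tutte's 5-flow conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\dist{\operatorname{dist}}
\newcommand\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Seymour's theorem gives every bridgeless graph a nowhere-zero 6-flow, and Tutte conjectured that 5 is enough.
We show that 5 is enough after a small change to the graph.
Every bridgeless graph with $m$ edges has a nowhere-zero 5-flow once at most $m/115$ suitable edges are added.
Every 3-edge-connected graph has a 5-flow which is nonzero on at least $71/72$ of its edges; this improves on the known ratio of $14/15$.
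\end{abstract}

\section{Introduction}

Graphs may have loops and parallel edges, which form cycles of lengths 1 and 2.
A graph with one vertex counts as $k$-edge-connected for every $k$.
Let $G$ be an oriented graph and let $\Gamma$ be an abelian group.
The \emph{boundary} of a function $\varphi : E(G) \rightarrow \Gamma$ at a vertex $v$ is
\[ \partial\varphi(v) = \sum_{e \text{ leaves } v} \varphi(e) - \sum_{e \text{ enters } v} \varphi(e), \]
and $\varphi$ is a $\Gamma$-\emph{flow} if its boundary vanishes everywhere.
A $k$-\emph{flow} is a $\Z$-flow whose values are less than $k$ in absolute value.
An edge with value 0 is a \emph{zero} of $\varphi$, and a function without zeros is \emph{nowhere-zero}.
The choice of orientation has no effect on the questions we consider.

The central problem about these flows, and the classical result toward it, are as follows.

\begin{conjecture}[Tutte \cite{Tutte}]
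\label{tutte}
All 2-edge-connected graphs admit nowhere-zero 5-flows.
\end{conjecture}

\begin{theorem}[Seymour \cite{Seymour}]
\label{seymour}
All 2-edge-connected graphs admit nowhere-zero 6-flows.
\end{theorem}

Other proofs of Theorem~\ref{seymour} were found by DeVos, Rollov\'a and \v{S}\'amal~\cite{DRS} and by DeVos and Nurse~\cite{DN}.
Recently Jafari~\cite{Jafari} showed that the circular flow number of a 3-edge-connected graph on $n \ge 2$ vertices is at most $6n/(n+2)$.
This bound is less than 6, but it tends to 6 as $n$ grows.

Another way to approach the conjecture is to insist on the number 5 and ask how few edges must be changed.
DeVos, McDonald, Pivotto, Rollov\'a and \v{S}\'amal~\cite{DMPRS} studied the largest proportion of edges on which a $k$-flow can be nonzero.
Building on work of Kaiser, Kr\'al' and Norine, they proved that every 2-edge-connected graph has a 4-flow which is nonzero on at least $14/15$ of its edges.
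They left the case of 5-flows open, both for 2-edge-connected and for 3-edge-connected graphs, and we know of no published bound for either class beyond $14/15$.
Here we prove the following two theorems.

\begin{theorem}
\label{add}
Let $G$ be a 2-edge-connected graph with $n$ vertices of degree at least three.
One can add at most $n/77$ edges to $G$, and hence at most $|E(G)|/115$ edges, so that the resulting graph has a nowhere-zero 5-flow.
\end{theorem}

\begin{theorem}
\label{delete}
Every 3-edge-connected graph $G$ has a 5-flow with at most $|V(G)|/48$ zeros.
In particular, this flow is nonzero on at least $\frac{71}{72}|E(G)|$ edges.
\end{theorem}

These results fall short of Conjecture~\ref{tutte}.
They lower the 6 in Seymour's theorem to 5 at the price of some exceptional edges, so they do not contain that theorem.
Without settling the conjecture, however, only the constant in Theorem~\ref{delete} can be improved (compare~\cite{KocholDefect}).
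Indeed, if there is a 3-edge-connected counterexample on $k$ vertices, then gluing $t$ copies of it at one vertex gives a graph on $t(k-1)+1$ vertices in which every 5-flow has at least $t$ zeros.
So a bound of $o(|V(G)|)$ would imply the conjecture, and replacing 48 by $N$ would rule out 3-edge-connected counterexamples with at most $N$ vertices.

We rely on three known results. The first lets us work modulo 5.

\begin{theorem}[Tutte \cite{Tutte}]
\label{modular}
If a graph has a $\Z_k$-flow, then it has a $k$-flow with the same zeros.
\end{theorem}

The second is the rank computation by which Kochol proved that a smallest counterexample to Conjecture~\ref{tutte} has girth at least 11.
Let $\Sigma_k$ be the set of all $s \in (\Z_5 \setminus \{0\})^k$ with $s_1 + \dots + s_k = 0$.
Let $A_k$ consist of those $s \in \Sigma_k$ whose $k$ partial sums $s_1 + \dots + s_i$ omit some element of $\Z_5$.
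The dihedral group $D_k$ acts on both sets by permuting coordinates.
For a partition $P$ of $\{1,\ldots,k\}$, put $\chi(s,P) = 1$ if $s$ sums to zero on every class of $P$, and $\chi(s,P) = 0$ otherwise.

\begin{theorem}[Kochol \cite{Kochol9,Kochol11}]
\label{kochol}
Let $2 \le k \le 10$.
Consider the matrix with a row for each $s \in \Sigma_k$, a column for each partition $P$ of $\{1,\ldots,k\}$ without singleton classes, and entries $\sum_{\gamma \in D_k} \chi(\gamma s, P)$.
This matrix has the same rank as its submatrix formed by the rows in $A_k$.
\end{theorem}

For $k \le 4$ this is trivial, as $A_k = \Sigma_k$.
The larger cases were established with a computer, and Kochol's results were verified independently by Korcsok~\cite{Korcsok}.
Our arguments need no further computation.
The third result is the Moore bound for irregular graphs, stated here for girth 11.

\begin{theorem}[Alon, Hoory and Linial \cite{AHL}]
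\label{moore}
A graph with girth at least 11 and average degree at least $d \ge 2$ has at least $M(d) = 1 + d\sum_{i=0}^{4}(d-1)^i$ vertices.
\end{theorem}

Let us compare our method with the proofs of the 6-flow theorem.
Those in \cite{Seymour,DRS,DN} divide the work between a $\Z_2$-flow and a $\Z_3$-flow.
In Seymour's argument a subgraph grows by absorbing cycles with at most two new edges, which the $\Z_3$-flow can handle.
When no such cycle is available, a longer one is given to the $\Z_2$-flow.
We borrow this closure operation, but use the single group $\Z_5$, for which Kochol's theorem lets us absorb cycles with up to ten new edges.
When the process is stuck, we restart it by paying with an added edge or with some zeros.
The new part is the accounting.
We show that each payment either absorbs many vertices or creates many edges leaving the absorbed set.

\section{A Reduction to Large Girth}

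From now on a \emph{flow} is a $\Z_5$-flow, which is no loss by Theorem~\ref{modular}.
We write $z(G)$ for the least number of zeros in a flow of $G$.
For a nonempty set $S \subseteq V(G)$, the graph $G/S$ is obtained by deleting the edges with both ends in $S$ and identifying $S$ to one vertex.
This operation preserves 3-edge-connectivity.
For a cycle $C$ we abbreviate $G/V(C)$ to $G/C$.

In this section we derive our theorems from the two lemmas below.
The lemmas are then proved in Sections~\ref{sec:add} and~\ref{sec:delete}.

\begin{lemma}
\label{addmain}
Let $G$ be a 3-edge-connected graph of girth at least 11 with a root vertex $x$.
There is a set $T \subseteq V(G) \setminus \{x\}$ such that $G/(T \cup \{x\})$ has a nowhere-zero flow and
\[ 72|T| \le |V(G)| - 1 - 7\deg(x). \]
\end{lemma}

\begin{lemma}
\label{deletemain}
Let $G$ be a 3-edge-connected graph of girth at least 11 with a root vertex $x$. Then
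\[ 48z(G) \le |V(G)| - 1 - 15\deg(x). \]
\end{lemma}

We first put Theorem~\ref{kochol} in the form in which we will use it. The argument is Kochol's.

\begin{observation}
\label{short}
If $C$ is a cycle of length at most 10 in a graph $G$, then $z(G) \le z(G/C)$.
\end{observation}

\begin{proof}
Take a flow $\varphi$ of $G/C$ with $z(G/C)$ zeros, and obtain $H$ from $G$ by deleting these zeros and the edges of $C$.
Extend $\varphi$ to $E(H)$ by giving nonzero values to the edges with both ends on $C$.
The boundary of $\varphi$ in $H$ vanishes outside $V(C)$.
Let $v_1,\ldots,v_k$ be the vertices where it is nonzero, in their order around $C$.
If $k=0$, we finish by sending one unit around $C$.
Otherwise $2 \le k \le 10$, since a boundary sums to zero.

For $s \in \Sigma_k$, let $N(s)$ count the nowhere-zero functions $E(H) \rightarrow \Z_5$ with boundary $s_i$ at each $v_i$ and zero elsewhere.
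If $F \subseteq E(H)$, then the number of all functions $F \rightarrow \Z_5$ with this boundary is a constant multiple of $\chi(s,P)$, where $P$ records how the components of $(V(H),F)$ divide $v_1,\ldots,v_k$.
By inclusion and exclusion, $N$ is a linear combination of the functions $\chi(\cdot,P)$, and those for which $P$ has a singleton class are identically zero.

Suppose that $N$ vanishes on $A_k$.
Then $\sum_{\gamma \in D_k} N(\gamma s)$ vanishes on $A_k$, and by Theorem~\ref{kochol} it vanishes on $\Sigma_k$.
This is impossible, because $N \ge 0$ and $N$ counts $\varphi$.
So $N(s) > 0$ for some $s \in A_k$.
Take a function counted by $N(s)$, and let $t \in \Z_5$ differ from all partial sums of $s$.
Sending $t - (s_1 + \dots + s_i)$ along $C$ from $v_i$ to $v_{i+1}$, with indices modulo $k$, extends this function to a nowhere-zero flow of $H \cup C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
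We use induction on $|V(G)|$, the case of one vertex being trivial.
Suppose that $V(G)$ has a partition into sets $U$ and $W$ joined by just two edges $uw$ and $u'w'$, where $u,u' \in U$.
Add a new edge $uu'$ to $G[U]$ and a new edge $w'w$ to $G[W]$.
The two resulting graphs are 2-edge-connected, and no degree has changed.
Apply induction to both.
After multiplying one of the flows by a nonzero constant, the value sent from $u$ to $u'$ along the first new edge equals the value sent from $w'$ to $w$ along the second.
Sending this value from $u$ to $w$ and from $w'$ to $u'$ instead gives the result for $G$.

So $G$ is 3-edge-connected and $n = |V(G)|$. We may discard loops.
If $G$ has a cycle $C$ of length at most 10, apply induction to $G/C$, add corresponding edges to $G$, and use Observation~\ref{short}.
Thus $G$ has girth at least 11.

Choose a vertex $x$, let $T$ be given by Lemma~\ref{addmain}, and put $t = |T|$.
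Then $72t + 22 \le n$, and $G$ has a nowhere-zero function whose boundary vanishes outside $T \cup \{x\}$.
Partition the vertices of nonzero boundary into minimal nonempty sets on which the boundary sums to zero.
Each set has at most five members, since every sequence of five elements of $\Z_5$ has a nonempty subsequence with sum zero.
On each set add a star, and give each new edge the nonzero value which cancels the boundary at its leaf.
This yields a nowhere-zero flow, and at most $\min\{t, \frac45(t+1)\}$ edges were added.
Finally, $77t \le 72t+22$ for $t \le 4$, and $77 \cdot \frac45(t+1) \le 72t + 22$ for $t \ge 5$.
The bound in terms of edges follows from $|E(G)| \ge 3n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delete}]
Contract cycles of length at most 10 until none remains.
By Observation~\ref{short} this does not decrease $z$, so Lemma~\ref{deletemain} gives $z(G) \le |V(G)|/48$.
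If $G$ has one vertex then $z(G) = 0$, and otherwise $|V(G)| \le \frac23|E(G)|$.
\end{proof}

\section{Adding Edges}
\label{sec:add}

In the rest of the paper, $G$ is a 3-edge-connected graph of girth at least 11 with root $x$.
Lemmas~\ref{addmain} and~\ref{deletemain} are trivial when $G$ has one vertex, so we assume that all degrees are at least three.

Given a nonempty set $S_0 \subseteq V(G)$, we form sets $S_0 \subset S_1 \subset \cdots$ as follows.
If $G/S_i$ has a cycle of length at most 10, choose one.
It passes through the identified vertex, and we obtain $S_{i+1}$ by adding its other vertices to $S_i$.
We call the last set $S$ in this sequence the \emph{closure} of $S_0$.
(It does not matter how the choices are made.)
The closure of a cycle is the closure of its vertex set.
The following properties are immediate from the definition and Observation~\ref{short}.
\begin{enumerate}[label=(C\arabic*)]
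\item $G/S$ has girth at least 11, and $z(G/S_0) \le z(G/S)$.
\item If a cycle meets $S$ and has at most 10 edges outside $G[S]$, then it lies in $G[S]$.
\item If $S$ is the closure of a cycle, then $G[S]$ is connected and has minimum degree at least two.
\end{enumerate}

Consider any set $S \subseteq V(G)$ containing $x$.
Let $a = a(S)$ be the degree of $x$ in $G[S]$, and let $b = b(S)$ be the number of edges between $S \setminus \{x\}$ and $V(G) \setminus S$.
Define the \emph{gain}
\[ g_\kappa(S) = |S| - 1 + \kappa(b-a). \]
When we pass to $G/S$ and take the identified vertex as the root, the quantity $|V(G)| - 1 - \kappa\deg(x)$ decreases by exactly $g_\kappa(S)$.

We will estimate gains by counting paths.
For $r \le 6$, a \emph{branch of depth $r$} on an edge $uv$ is a set of paths starting at $u$, built as follows.
Begin with the path $uv$, and for each path of length less than $r$ in the set, include exactly two of its extensions by one edge.
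By our assumptions on degrees and girth, any two of the remaining edges at the end of the path may be used.
The branch has $2^r - 1$ members.
A member of length $j$ is an initial segment of $2^{r-j+1} - 1$ members, itself included.
Note also that two distinct paths with the same first vertex and the same end have total length at least 11.

A path which starts in $S$ will be \emph{charged} to its end if it stays in $S$, and to its first edge leaving $S$ otherwise.

\begin{lemma}
\label{gain}
Let $x \in S \subseteq V(G)$ and $|S| \ge 11$. Then $g_{15}(S) \ge 48$.
If $G[S]$ is not a cycle of length 11, then also $g_7(S) \ge 72$.
\end{lemma}

\begin{proof}
Put $s = |S|$ and $k = 3 + b - a$, so that $g_7(S) = s + 7k - 22$ and $g_{15}(S) = s + 15k - 46$.

First suppose $k < 0$, that is, $a \ge b+4$.
Starting from $x$, take a branch of depth 5 on each of the $a$ edges of $G[S]$ at $x$.
These $31a$ paths have distinct ends.
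So each vertex of $S \setminus \{x\}$ is charged at most once, and each of the $b$ edges leaving $S$ from these vertices is charged at most 15 times.
Hence $s - 1 \ge 31a - 15b$, which gives $g_{15}(S) \ge 16a \ge 64$ and $g_7(S) \ge 24a - 8b \ge 96$.

Now suppose $k \ge 0$.
The degrees in $G[S]$ sum to at least $3(s-1) - b + a = 3s - k$.
If $G[S]$ is a cycle of length 11, this gives $k \ge 11$ and we are done.
In all other cases it suffices to show that $s + 7k \ge 94$.
This is clear for $k \ge 12$, so assume $k \le 11$.
Then $G[S]$ has average degree at least $3 - k/s \ge 2$.
It contains a cycle and is not a cycle of length 11, so $s \ge 12$.

The function $M$ is increasing and strictly convex on $[2,3]$, with $M(2) = 11$, $M'(2) = 25$, $M(3) = 94$ and $M'(3) = 178$.
Theorem~\ref{moore} and the tangent at 2 give
\[ s \ge M(3 - 11/s) > 11 + 25(s-11)/s, \]
and so $s \ge 26$. The tangent at 3 now gives
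\[ s \ge M(3 - k/s) \ge 94 - 178k/s \ge 94 - 7k. \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma \ref{addmain}]
We use induction on $|V(G)|$.
Choose a path $P$ of length 10 from $x$ to a vertex $v$ which is not adjacent to $x$.
This can be done greedily: there are at least two choices for the last vertex, and at most one of them is adjacent to $x$.
Let $V(P) = S_0 \subset \dots \subset S_\ell = S$ be the sequence defining the closure of $V(P)$.
Since $P$ is induced, $G[S]$ is not a cycle of length 11, so $g_7(S) \ge 72$ by Lemma~\ref{gain}.

Apply induction to $G/S$, rooted at the identified vertex, to obtain a set $T' \subseteq V(G) \setminus S$.
Then $T = T' \cup \{v\}$ satisfies the required inequality, and $G/(T' \cup S_\ell)$ has a nowhere-zero flow.
The cycle used to pass from $S_i$ to $S_{i+1}$ avoids $T'$.
So it is also a cycle of $G/(T' \cup S_i)$, and contracting it there gives $G/(T' \cup S_{i+1})$.
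Likewise, $P$ becomes a cycle of length 10 in $G/(T \cup \{x\})$, and contracting it gives $G/(T' \cup S_0)$.
Repeated use of Observation~\ref{short} shows that $G/(T \cup \{x\})$ has a nowhere-zero flow.
\end{proof}

\section{Deleting Edges}
\label{sec:delete}

When no edges may be added, we cannot close up a path at will, and we have to use the cycles of $G$.
We begin with the cost of contracting one. Define
\[ c(L) = \begin{cases}
1 & \text{if $11 \le L \le 12$,} \\
2 & \text{if $13 \le L \le 16$,} \\
\lfloor L/5 \rfloor & \text{if $L \ge 17$.}
\end{cases} \]

\begin{lemma}
\label{cost}
If $C$ is a cycle of length $L$ in $G$, then $z(G) \le z(G/C) + c(L)$.
\end{lemma}

\begin{proof}
Orient $C$ as a directed cycle.
Take a flow of $G/C$ with $z(G/C)$ zeros, and obtain $H$ from $G$ by deleting these zeros.
We must find a flow of $H$ with at most $c(L)$ zeros.
Extend the given flow to a flow $\varphi$ of $H$ which is nonzero outside $E(C)$.
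We may add any constant to $\varphi$ along $C$, so we are done unless each element of $\Z_5$ occurs on more than $c(L)$ edges of $C$.
Assume that this is the case. Then $L \in \{11,12,15,16\}$.

Call a vertex of $C$ \emph{active} if $\varphi$ differs on the two edges of $C$ at this vertex, and let $k$ be the number of active vertices.
Call an edge of $C$ \emph{single} if both its ends are active.
A \emph{segment} is a subpath of $C$ consisting of one, two or three single edges with pairwise distinct values.

We claim that there are at most $c(L)$ edge-disjoint segments which together have at least $k-10$ edges.
If $k \le 10$ we take none.
Otherwise the active vertices divide $C$ into $k$ paths, of which at most $L-k$ are not single edges.
If $L \le 12$, take one single edge when $k = 11$, and two consecutive edges when $k=12$.
Now let $L \in \{15,16\}$, so that each value occurs at least three times.
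\begin{itemize}
\item If $k \le 12$, take two single edges.
\item If $k \in \{13,14\}$, at least $k - 2(L-k) \ge 7$ vertices lie on two single edges.
Two of these vertices are not consecutive on $C$, and they give two edge-disjoint segments of length two.
\item If $k \ge 15$, the single edges form either all of $C$ or a path missing two edges of $C$.
They carry all five values, so their values do not just alternate between two elements.
Hence there is a segment of length three.
If $k=15$, the remaining single edges contain a segment of length two.
If $k=16$, they form a path carrying all five values, so they contain a second segment of length three.
\end{itemize}
This proves the claim. Fix such segments.

Next we modify $H$.
For each $v \in V(C)$, move the ends at $v$ of all edges outside $C$ to a new vertex $v'$.
If $v$ is active, add an edge $v'v$; otherwise suppress $v$.
For each chosen segment of length three, with inner vertices $u$ and $v$, replace the edges $u'u$ and $v'v$ by a new vertex adjacent to $u'$, $v'$ and $u$.
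Finally contract the edges of the chosen segments.
Let $H'$ be the resulting graph.
The cycle $C$ has become a cycle $C'$ of length at most 10.

The values of $\varphi$ outside $C$ extend to a flow of $H'/C'$.
Up to sign, each new edge carries the difference between the two values of $\varphi$ on $C$ at an active vertex, or between its values on the first and last edges of a segment of length three.
So this flow is nowhere-zero, and by Observation~\ref{short}, $H'$ has a nowhere-zero flow.
Transfer its values to the edges of $H$ outside the chosen segments, and extend them to a flow of $H$.
On each segment, the difference between any two values is, up to sign, the value of a new edge of $H'$.
Hence each segment contains at most one zero, and there are no other zeros.
\end{proof}

Lemma~\ref{gain} pays for a cycle of length at most 12 through the root.
For longer cycles we need a gain proportional to the length, and we will obtain it from the neighbourhoods of the vertices on the cycle.
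A \emph{bush} at a vertex $v$ consists of the path of length zero at $v$ and three branches of depth 6 on distinct edges at $v$.
So a bush has 190 paths.

\begin{lemma}
\label{bush}
Suppose that the closure of every cycle of length at most 12 has at most 48 vertices.
Then the paths of every bush have at least 158 distinct ends.
\end{lemma}

\begin{proof}
Fix a bush at $v$, and let $U$ be the union of its paths. We must show that $|V(U)| \ge 158$.
By the girth condition, two paths of the bush with a common end have no other common vertex except $v$.
They form a cycle of length 11 or 12 through $v$, which we call a \emph{closing cycle}.
Its \emph{type} is the pair of edges which it uses at $v$.

The paths of length at most 5 form a tree $R$ with 94 vertices.
Each of the 96 paths of length 6 ends at a leaf of $R$ or outside $R$, and its last edge is not in $R$.
Let $p$ be the number of edges which are last on two of these paths, and put $\rho = |E(U)| - |V(U)| + 1$.
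Since $|E(U)| = 93 + 96 - p$, we have
\[ |V(U)| = 190 - p - \rho. \]
Extend $R$ to a spanning tree of $U$.
Its $\rho$ fundamental cycles are closing cycles.
Each edge counted by $p$ joins two leaves of $R$, and so has a fundamental cycle of length 11.
In particular $p \le \rho$.

Let $S$ be the closure of a closing cycle $C$.
The graph $G[S]$ contains at most 16 of the fundamental cycles.
Otherwise it would have at least $|S| + 16$ edges and average degree at least $8/3$, contrary to Theorem~\ref{moore}, since $M(8/3) > 48$.
Any two closing cycles share an edge at $v$.
So by (C2), $G[S]$ contains every closing cycle of length 11, and every closing cycle which shares two edges with $G[S]$.
Thus it contains all closing cycles of the same type as $C$.
If it contains one of another type, then it contains all closing cycles.

If one such closure contains all closing cycles, then $p + \rho \le 32$ and we are done. Assume that none does.
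Then at least two types occur, and the closure of a closing cycle contains no closing cycle of another type.
It follows that all closing cycles have length 12, so $p = 0$.
It also follows that closing cycles of different types share only one edge.
If only two types occur, then $\rho \le 32$ and we are done again.

Suppose that all three types occur.
Each branch has two paths of length 2, and the two types using this branch must use different ones.
So all closing cycles of a given type use the same path of length 2 in each of their two branches.
Fix one of these two paths. It has eight extensions of length 5 in the bush.
If two cycles of the given type used the same extension, they would share a path of length 7, and their remaining edges would contain a cycle of length at most 10.
So there are at most eight closing cycles of each type, and $\rho \le 24$.
\end{proof}

The next lemma is the main step of this section.

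\begin{lemma}
\label{long}
Let $C$ be a shortest cycle through $x$, let $L$ be its length, and let $S$ be its closure. Suppose
\begin{enumerate}[label=(\roman*)]
\item $L \ge 13$, and
\item the closure of every cycle of length at most 12 has at most 48 vertices.
\end{enumerate}
Then $g_{15}(S) \ge 48c(L)$.
\end{lemma}

\begin{proof}
Write $g = g_{15}(S)$. We will prove two lower bounds on $g$.

For the first, start from $x$ and take a branch of depth 6 on each of the $a$ edges of $G[S]$ at $x$.
By (C3) we may arrange that in each branch at least one path of length 2 stays in $S$.
By (i) and the girth condition, the $63a$ paths have distinct ends.
An edge leaving $S$ is charged 31 times if it is the second edge of the paths charged to it, and at most 15 times otherwise.
There are at most $a$ edges of the first kind.
So $63a \le |S| - 1 + 15b + 16a$, that is,
\begin{equation}
\label{first}
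g \ge 32a.
\end{equation}

For the second, put $\lambda = \max\{0, 21-L\}$. We will show that
\begin{equation}
\label{second}
13g \ge 158L - 580 - 15\lambda(a-2) \qquad \text{if $L \ge 17$ or $a = 2$.}
\end{equation}
Let $x = v_0, v_1, \ldots, v_{L-1}$ be the vertices of $C$ in order.
By the choice of $C$, any two neighbours of $x$ are at distance at least $L-2$ in $G-x$.
Form a graph $G^*$ from $G - x$ by attaching a new one-way infinite path at $v_1$ and another at $v_{L-1}$.
Together with $C - x$ these form a two-way infinite path $(q_j)_{j \in \Z}$, where $q_j = v_j$ for $1 \le j \le L-1$.
Writing $\dist$ for distance in $G^*$, we have $\dist(q_i,q_j) = |i-j|$.
Moreover, for every neighbour $y$ of $x$ other than $v_1$ and $v_{L-1}$,
\begin{equation}
\label{far}
\dist(q_j,y) \ge \max\{j, L-j\} - 1 \ge 6 \qquad \text{for all $j \in \Z$.}
\end{equation}
In particular, a path of length at most 6 from a vertex of $C - x$ can enter $x$ only along $C$.
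Fix an edge $e$ at $x$ which is not on $C$.
For $0 \le i \le L-1$ we may now choose a bush $B_i$ at $v_i$ which uses no edge at $x$ other than $e$ and the two edges of $C$.

Consider a path in $B_i$ which has length at most $r$, avoids $e$, and ends at $w$.
If $w = x$, then $\min\{i, L-i\} \le r$.
If $w \ne x$, then
\begin{equation}
\label{lift}
\dist(q_j, w) \le r \qquad \text{for some $j \equiv i \pmod L$.}
\end{equation}
To see this, take $j = i$ if the path avoids $x$.
Take $j = i-L$ if it traverses $v_{L-1}xv_1$ in this order, and $j = i+L$ if it does so in the opposite order.
If $i=0$, take $j = 0$ or $j = L$ according to its first edge.
Any two integers $j$ with $\dist(q_j,w) \le r$ differ by at most $2r$. So we have the following.
\begin{itemize}
\item[$(*)$] For each vertex $w$ and each $r \le 6$, at most $2r+1$ of the bushes contain a path of length at most $r$ which avoids $e$ and ends at $w$.
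\end{itemize}

Now fix a vertex $w$ and an edge $f$ at $w$.
We count the paths, over all the bushes, which reach $w$ without using $e$ and then continue along $f$.
A bush has at most one path of length at most 5 ending at $w$.
If its length is $j$, the bush contributes at most $2^{6-j} - 1 = \sum_{r=j}^{5} 2^{5-r}$ paths.
By $(*)$ the total is at most
\begin{equation}
\label{load}
\sum_{r=0}^{5} (2r+1)2^{5-r} = 177.
\end{equation}
Taking $w = x$ and $f = e$ shows that at most 177 paths use $e$.

By Lemma~\ref{bush} we can select 158 paths with distinct ends from each bush.
Discarding those which use $e$ leaves a family $\mathcal{A}$ of at least $158L - 177$ paths.
Next, start from $x$ and take a branch of depth 4 on each of the $a-2$ edges of $G[S]$ at $x$ which are not on $C$.
These $15(a-2)$ paths have distinct ends.
Let $\mathcal{B}$ consist of $13 - \lambda$ copies of each of them.
(Under the hypothesis of~(\ref{second}), either $\mathcal{B}$ is empty or $L \ge 17$.)
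Each path in $\mathcal{A}$ or $\mathcal{B}$ is charged to a vertex of $S$ or to one of the $b$ edges between $S \setminus \{x\}$ and $V(G) \setminus S$.

We claim that each vertex $w$ is charged at most 13 times.
If no path of $\mathcal{B}$ ends at $w$, this follows from $(*)$.
Otherwise (\ref{far}) gives $\dist(q_j,w) \ge \max\{j,L-j\} - 4$.
So $\dist(q_j,w) \le 6$ requires $L - 10 \le j \le 10$, which holds for just $\lambda$ integers $j$.
By (\ref{lift}), at most $\lambda$ paths of $\mathcal{A}$ end at $w$, and the claim follows.

We also claim that each edge is charged at most 177 times.
If no path of $\mathcal{B}$ is charged to it, this follows from~(\ref{load}).
Otherwise $L \ge 17$, and its end $w$ in $S$ is the end of a path in $\mathcal{B}$ of length at most 3.
Then (\ref{far}) gives $\dist(q_j,w) \ge \max\{j,L-j\} - 3 \ge 6$ for all $j$.
By (\ref{lift}), no path of $\mathcal{A}$ is charged to this edge, and $\mathcal{B}$ contributes at most $13 \cdot 7 = 91$.

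Together these claims give
\[ 158L - 177 + 15(13-\lambda)(a-2) \le 13|S| + 177b \le 13g + 13 + 195a, \]
which proves~(\ref{second}).

It remains to combine the two bounds.
If $L \le 16$ we need $g \ge 96$.
This follows from (\ref{first}) when $a \ge 3$ and from (\ref{second}) when $a = 2$.
If $L \ge 21$, then (\ref{second}) gives $g \ge (158L - 580)/13 \ge 48L/5$.
Finally let $17 \le L \le 20$.
If $a \ge 6$, then (\ref{first}) gives $g \ge 192$, which is enough.
If $a \le 5$, then (\ref{second}) gives $g \ge (203L - 1525)/13$.
This exceeds 144 for $L \ge 17$ and equals 195 for $L = 20$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{deletemain}]
We use induction on $|V(G)|$.
If $S$ is the closure of a cycle of length $L$, then by (C1) and Lemma~\ref{cost} the induction hypothesis applies to $G/S$, and $z(G) \le z(G/S) + c(L)$.
Root $G/S$ at the image of $x$.
It suffices to choose the cycle so that passing to $G/S$ decreases $|V(G)| - 1 - 15\deg(x)$ by at least $48c(L)$.

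Suppose that a cycle of length at most 12 has a closure $S$ which contains $x$.
Then the decrease is $g_{15}(S) \ge 48$, by Lemma~\ref{gain}.
Suppose next that such a cycle has a closure $S$ with $x \notin S$ and $|S| \ge 49$.
Then the degree of the root is unchanged, and the decrease is $|S| - 1 \ge 48$.
If neither case occurs, a shortest cycle through $x$ satisfies the hypotheses of Lemma~\ref{long}, and this cycle gives the required decrease.
\end{proof}

\end{document}
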